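\documentclass{revtex4}
\usepackage{amsmath}

\begin{document}

\title{On the contact values of the ionic and charge profiles for multicomponent
electrolytes and their local form at a strongly charged wall.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The contact value of the density profile of each ionic species, and hence that of
the charge profile, is derived for the primitive model with any number of
components, charges and diameters. Besides the partial pressure and the mean
electrostatic force, it contains a correlation force between different species.
This term is missing from the known contact theorem for the charge, and it does not
vanish. We then prove that at a strongly charged wall the contact condition becomes
local, at every temperature and concentration. When the most highly charged
counterion is also the smallest counterion, the contact value of the charge profile
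is the charge of this ion times the total contact density, up to a remainder which
decays at least as a Gaussian of the surface charge. The decay constant is found
exactly for equal diameters and for small coions, and is fixed by the density of
close packing.
\end{abstract}

\maketitle

A planar double layer is characterized by the density profiles $\rho_\alpha(z)$ of
its ionic species, $z$ being the distance from the wall. In the primitive model, an
ion of species $\alpha$ is a hard sphere of diameter $d_\alpha$ and charge
$e_\alpha$. The dielectric constant $\varepsilon$ is uniform, and the hard wall
carries the charge density $q_s=\varepsilon E/4\pi$, which we take nonnegative. The
contact values (CVs) of the ionic, density and charge profiles are
\begin{equation}
 \rho_\alpha^{ct}=\rho_\alpha(d_\alpha/2),\qquad
 \rho^{ct}=\sum_\alpha\rho_\alpha^{ct},\qquad
 q^{ct}=\sum_\alpha e_\alpha\rho_\alpha^{ct}.
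\end{equation}

The contact theorem (CT) of Henderson, Blum and Lebowitz \cite{HBL} gives
\begin{equation}\label{HBL}
 \rho^{ct}=\beta P+\beta\frac{\varepsilon E^2}{8\pi},
\end{equation}
with $P$ the bulk pressure and $\beta=1/k_BT$. A CT for the charge was put forward
by Holovko, Badiali and di Caprio \cite{HBC}. Holovko and di Caprio \cite{HC}
extended it to binary electrolytes with unequal charges and diameters, in the form
\begin{equation}\label{old}
 q^{ct}=\beta e_-\frac{\varepsilon E^2}{8\pi}
 +\beta e_+(e_+-e_-)\mathcal J_++\beta(e_+P_++e_-P_-),\qquad
 \mathcal J_\alpha=\int_{d_\alpha/2}^\infty\rho_\alpha(z)\,\psi'(z)\,dz .
\end{equation}
Here $\psi$ is the mean potential, vanishing in the bulk, and $P_\alpha$ is the
virial partial pressure. Given (\ref{HBL}), this is equivalent to
$\rho_+^{ct}=\beta(P_++e_+\mathcal J_+)$. These authors stated without proof that
the coion CV tends to zero as $E\to\infty$. They left open the individual CVs for
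more than two components.

Relation (\ref{old}) has since been regarded as exact \cite{BHS}, and it was checked
to one-loop order for point ions at a noncharged wall \cite{CH}. A local but
empirical relation for $q^{ct}$ at small $E$ is due to Henderson and Boda \cite{HB}.
At large $E$, simulations show that the product of the coion and counterion CVs
becomes very small \cite{BOH,BHS}, and mean-field lattice theories predict a
saturated layer of counterions \cite{lattice}. To our knowledge, neither property
has been proved for the primitive model.

In this note we first obtain the CV of every species in an arbitrary mixture, and
show that (\ref{old}) must be corrected by a fourth term. We then prove a local CT
for the charge at large $E$, with sharp exponents for the remainder.\\

We start from the Born-Green-Yvon equation. As in the derivation of the earlier CTs,
we assume that the distribution functions are invariant along the wall and reach
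their bulk values fast enough for the integrals to converge. Let
$\rho_{\alpha\gamma}(\mathbf r_1,\mathbf r_2)$ be the pair density,
$d_{\alpha\gamma}=(d_\alpha+d_\gamma)/2$, $z_{12}=z_1-z_2$ and
$r_{12}=|\mathbf r_1-\mathbf r_2|$. Once the mean field is separated, the equation is
\begin{align}
 k_BT\rho_\alpha'(z_1)&=-e_\alpha\rho_\alpha(z_1)\psi'(z_1)
 +\sum_\gamma\int T_{\alpha\gamma}\,\frac{z_{12}}{r_{12}}\,d\mathbf r_2,\label{BGY}\\
 T_{\alpha\gamma}&=k_BT\rho_{\alpha\gamma}\,\delta(r_{12}-d_{\alpha\gamma}^+)
 +\frac{e_\alpha e_\gamma}{\varepsilon r_{12}^2}
 \left[\rho_{\alpha\gamma}-\rho_\alpha(z_1)\rho_\gamma(z_2)\right].
\end{align}
We integrate (\ref{BGY}) from contact to a plane $z_1=Z$ in the bulk, and treat
separately the pairs with $z_2>Z$ and $z_2<Z$.

For the former, $T_{\alpha\gamma}$ takes its bulk form $T^b_{\alpha\gamma}(r)$. A
pair with $z_{12}<0$ straddles the plane for a range of $z_1$ of length $|z_{12}|$.
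The contribution of these pairs is therefore
\begin{equation}
 -\frac16\sum_\gamma\int r\,T^b_{\alpha\gamma}(r)\,d\mathbf r=-(P_\alpha-k_BT\rho_\alpha),
\end{equation}
where $\rho_\alpha$ is the bulk density and $P_\alpha$ is the partial pressure used
in \cite{HC}. The latter pairs contribute $\sum_\gamma F_{\alpha\gamma}$, where
\begin{equation}\label{F}
 F_{\alpha\gamma}=\lim_{Z\to\infty}\int_{z_1<Z}dz_1\int_{z_2<Z}d\mathbf r_2\;
 T_{\alpha\gamma}(\mathbf r_1,\mathbf r_2)\,\frac{z_{12}}{r_{12}}
\end{equation}
is the correlation force per unit area exerted by species $\gamma$ on species
$\alpha$ in the interface. Since
$T_{\alpha\gamma}(\mathbf r_1,\mathbf r_2)=T_{\gamma\alpha}(\mathbf r_2,\mathbf r_1)$,
we have $F_{\alpha\gamma}=-F_{\gamma\alpha}$. Thus, for any mixture,
\begin{align}
 \rho_\alpha^{ct}&=\beta P_\alpha+\beta e_\alpha\mathcal J_\alpha
   -\beta\sum_{\gamma\ne\alpha}F_{\alpha\gamma},\label{species}\\
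 q^{ct}&=\beta\sum_\alpha\left(e_\alpha P_\alpha+e_\alpha^2\mathcal J_\alpha\right)
   -\beta\sum_{\alpha<\gamma}(e_\alpha-e_\gamma)F_{\alpha\gamma}.\label{charge}
\end{align}
Poisson's equation gives $\sum_\alpha e_\alpha\mathcal J_\alpha=\varepsilon E^2/8\pi$.
The forces $F_{\alpha\gamma}$ cancel in the sum of (\ref{species}) over $\alpha$,
which returns (\ref{HBL}). They do not cancel in the sum weighted by the charges.
For a binary electrolyte, the term $-\beta(e_+-e_-)F_{+-}$ must be added to the
right side of (\ref{old}).

Two standard limits show that this term is not zero. Consider first equal diameters
at leading order in the coupling $\beta e^2/\varepsilon d$, with $\beta e\psi$ and
the packing fraction fixed. The potential then varies slowly on the scale $d$.
Locally the system is a hard sphere fluid of activity
$\zeta=\sum_\alpha\lambda_\alpha e^{-\beta e_\alpha\psi}$, where the $\lambda_\alpha$
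are the bulk activities. Its pressure is $p(\zeta)$, its density is
$n=\beta\zeta p'(\zeta)$, and its composition is
$x_\alpha=\lambda_\alpha e^{-\beta e_\alpha\psi}/\zeta$. The quantity
$x_\alpha\beta p$ equals $\beta P_\alpha$ in the bulk and $\rho_\alpha^{ct}$ at the
wall. Integrating the identity
$d(x_\alpha\beta p)=-\beta e_\alpha x_\alpha n\,d\psi+(\beta p-n)\,dx_\alpha$
and comparing with (\ref{species}), we find
\begin{equation}\label{MF}
 \beta F_{+-}=-\int_{\rm bulk}^{\rm wall}(\beta p-n)\,dx_+ .
\end{equation}
This is positive for $E>0$, because $\beta p>n$ and $x_+$ decreases towards the wall.
For a symmetrical electrolyte of total density $\rho$, the linear response in this
limit is $q^{ct}=-\beta^2e^2P\psi(0)$, which is the relation of Henderson and Boda.
Equation (\ref{old}) gives $-\beta e^2\rho\psi(0)$ instead, and so misses the factor
$\beta P/\rho$.

Consider next a noncharged wall and unequal diameters, with the ionic charges tending
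to zero. For a sphere $\alpha$ at contact, the part of its exclusion sphere which
centres of type $\gamma$ cannot reach is a cap of height $d_\gamma$ and volume
$V_{\alpha\gamma}=\pi d_\gamma^2(3d_\alpha+d_\gamma)/6$. To second order in the
densities, $\rho_\alpha^{ct}=\rho_\alpha(1+\sum_\gamma\rho_\gamma V_{\alpha\gamma})$,
whereas
$\beta P_\alpha=\rho_\alpha(1+\frac{2\pi}3\sum_\gamma\rho_\gamma d_{\alpha\gamma}^3)$.
Hence
\begin{equation}
 \beta F_{+-}=\frac{\pi}{12}\rho_+\rho_-(d_+-d_-)(d_+^2+4d_+d_-+d_-^2).
\end{equation}
The check in \cite{CH} could not detect $F_{+-}$. At the order considered there,
$T_{+-}$ is symmetric in $\mathbf r_1$ and $\mathbf r_2$, so that (\ref{F})
vanishes.\\

We now turn to large $E$, where no expansion in the coupling or the density is made.
The mixture contains at least one positive and one negative species, and may contain
neutral ones. We use the grand canonical ensemble with arbitrary fixed activities
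$\lambda_\alpha>0$. The spheres lie in the slab $0\le z\le H$, with period $L$ along
the wall, and a grounded plane at $z=2H$ fixes the zero of the potential. The single
wall corresponds to $L\to\infty$ followed by $H\to\infty$. All the bounds below hold
for $E\ge E_0$ and $L\ge H\ge H_0(E)$. Their constants do not depend on $E$, $L$ or
$H$, so the bounds pass to this limit.

Let $Q(k)$ be the largest value of $-\sum_je_j$ for nonoverlapping ions inside a cube
of side $k$. The densest negative charge which the ions can form is
\begin{equation}
 \nu_*=\lim_{k\to\infty}Q(k)/k^3 .
\end{equation}
Filling a large cube with copies of a small one shows that the limit exists and that
$Q(k)\le\nu_*k^3$. Cutting a large cube into small ones, and discarding the ions which
are cut, gives $Q(k)\ge\nu_*k^3-O(k^2)$. A uniform layer of charge density $-\nu$ and
thickness $\ell=q_s/\nu$ screens the wall. Together they produce the potential
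\begin{equation}
 \phi_\nu(z)=\frac{2\pi\nu}{\varepsilon}(\ell-z)^2\quad(0\le z\le\ell),
\end{equation}
continued by constants on both sides. We write
\begin{equation}
 \psi_*=\phi_{\nu_*}(0)=\frac{\varepsilon E^2}{8\pi\nu_*}.
\end{equation}

Following Onsager \cite{Onsager}, we spread the charge of each ion uniformly over its
core, which leaves the interactions unchanged. The resulting microscopic charge density
$\tilde q$ is bounded, since the cores are disjoint. Let $\Phi$ be the microscopic
potential of $\tilde q$ and of the wall. We shall prove that, for each $t>0$ and each
point $\mathbf r_*$ of the slab,
\begin{equation}\label{main}
 \left\langle\exp\big(t\,|\Phi(\mathbf r_*)-\phi_{\nu_*}(z_*)|\big)\right\rangle
 \le\exp\big(CE^{5/3}\big).
\end{equation}
We shall also prove the same bound for the average $\langle\cdot\rangle_\gamma$ taken
with one ion of species $\gamma$ fixed at contact.

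The proof compares $\Phi$ with $\phi_\nu$ configuration by configuration. At the point
where the comparison is worst, we find a cube whose refilling lowers the energy. The
use of the maximum principle to locate a favourable move goes back to an argument of
Lieb for Coulomb ground states (see \cite{Lewin}). Thoma \cite{Thoma} developed such
arguments for the one-component gas at positive temperature.

We choose units in which $\varepsilon$ and the largest diameter equal 1, and set
$k=E^{1/3}$. The letters $C$ and $c$ denote positive constants which depend only on
$\beta$, $e_\alpha$, $d_\alpha$, $\lambda_\alpha$ and $t$. A cube $B$ of side $k$ is
called inner if it lies in $1\le z\le H$. We denote its centre by $\mathbf r_B$, the
set of points within distance 1 of it by $B^+$, and the charge of the ions centred in
it by $Q_B$. Then
\begin{equation}\label{QB}
 \int_B\tilde q=Q_B+O(k^2),\qquad Q_B\ge-Q(k+1)\ge-\nu_*k^3-Ck^2 .
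\end{equation}

(i) \emph{Refilling a cube.} We define two families $\mathcal R_s$, $s=\pm1$, of
fillings of an inner cube. In the concentric cube of side $k-4$, take a packing of
charge $-Q(k-4)$ for $s=-1$, and a cubic lattice of positive ions for $s=+1$. Dilate
the positions by the factor $1+1/k$, and let each centre move in a ball of radius
$\min_\alpha d_\alpha/3k$. These ions overlap neither each other nor any ion centred
outside $B$. Their total charge is at most $-\nu_*k^3+Ck^2$ for $s=-1$, and at least
$ck^3$ for $s=+1$.

The phase-space volume of $\mathcal R_s$, weighted by the activities, is at least
$\exp(-Ck^3\ln k)$. That of all fillings of $B$ is at most $\exp(Ck^3)$. Suppose that,
on a set $\mathcal A$ of configurations, replacing the ions centred in $B$ by any
member of $\mathcal R_s$ lowers the energy by at least $D$. Comparing Boltzmann weights
with the ions outside $B$ fixed, we obtain
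\begin{equation}\label{prob}
 {\rm Prob}(\mathcal A)\le\exp(-\beta D+Ck^3\ln k).
\end{equation}
An ion fixed at contact is never centred in an inner cube. Hence (\ref{prob}), and all
that follows, also holds for $\langle\cdot\rangle_\gamma$.

To evaluate the energy, note that the Green function $G$ of the system is a sum over
periodic copies of a charge and of its image in the plane $z=2H$. The copy displaced
by a lattice vector $\mathbf m\neq0$ contributes between $0$ and $CH^2/|\mathbf m|^3$
at points of the slab with $r_{12}\le L/2$. Thus $0\le G\le1/r_{12}+C/L$ there. A
refilling changes $\tilde q$ by a bounded function $\delta q$ supported in $B^+$. The
term $\frac12\iint\delta q\,G\,\delta q$ is $O(k^5)$, and the change in the
self-energies is $O(k^3)$. The energy therefore changes by
\begin{equation}\label{dU}
 \Delta U=\int\delta q\,\Phi+O(k^5),
\end{equation}
where $\Phi$ is the potential before the refilling.

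(ii) \emph{The comparison functions.} We regard the configuration as a periodic one in
the whole region $z\le2H$. Define
\begin{equation}
 w(\mathbf r)=\ln(R+\xi),\qquad \xi=|z-z_*|+1,\qquad
 R^2=(x-x_*)^2+(y-y_*)^2+\xi^2 .
\end{equation}
Direct differentiation gives $\nabla^2w=(2/R)\,\delta(z-z_*)$ and $|\nabla w|\le1$.
Also $w(\mathbf r)\ge\ln(1+|\mathbf r-\mathbf r_*|)$ and $w(\mathbf r_*)=\ln2$. Let
$\nu_s=\nu_*+sA/k$ and $\ell_s=q_s/\nu_s$, where the constant $A$ is chosen in (iii).
(In $q_s$ the subscript still stands for the surface.) We take $k$ so large that
$A/k\le\nu_*/2$, and $H>\max(\ell_{-1},4k^2)$. Set
\begin{equation}
 f_s=s\,(\Phi-\phi_{\nu_s})+w,\qquad X_s=-\min f_s .
\end{equation}
The minimum is attained, because $\Phi$ is bounded for each configuration and $w$ tends
to infinity. The wall charge cancels in $\Phi-\phi_{\nu_s}$, so that
\begin{equation}\label{lap}
 -\nabla^2f_s=4\pi g_s-\nabla^2w,\qquad
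 g_s=s\left(\tilde q+\nu_s\mathbf 1_{\{0<z<\ell_s\}}\right).
\end{equation}
The function $g_s$ vanishes outside the slab and is bounded independently of $E$ and $A$.

Suppose that $X_s>0$. The function $f_s$ is harmonic outside the slab and positive on
$z=2H$. Its minimum is therefore attained at a point $\mathbf r_0$ of the slab. In the
ball of radius $4k^2$ about $\mathbf r_0$, the sources in (\ref{lap}) create a potential
$O(k^4)$. The nonnegative function $f_s+X_s$ thus differs by $O(k^4)$ from a harmonic
function in this ball, and it vanishes at $\mathbf r_0$. Harnack's inequality gives
\begin{equation}\label{Har}
 0\le f_s+X_s\le Ck^4\qquad\text{for }|\mathbf r-\mathbf r_0|\le2k^2 .
\end{equation}

(iii) \emph{Finding the cube.} Let $W=\max(|\mathbf r-\mathbf r_0|^{-1}-k^{-2},0)$. By
Green's formula, $f_s(\mathbf r_0)$ is the mean of $f_s$ on the sphere of radius $k^2$
minus $\int W\nabla^2f_s/4\pi$. This mean is at least $f_s(\mathbf r_0)$, and the
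integral of $W$ over any plane is at most $\pi k^2$. Hence
\begin{equation}
 \int Wg_s\le\frac1{4\pi}\int W\nabla^2w\le\frac{k^2}2 .
\end{equation}
Now tile space by a fixed grid of cubes of side $k$. The points of the slab outside the
inner cubes lie within $k+1$ of its faces, and contribute $O(k^3)$ to $\int W$. On the
inner cubes, replacing $W$ by its average $W_B$ causes an error of at most
$Ck\int|\nabla W|=O(k^3)$. Moreover $\int W=2\pi k^4/3$, and at least half of this
integral comes from the slab. For large $k$ we obtain
\begin{equation}
 \sum_{B\ {\rm inner}}W_B\int_Bg_s\le Ck^3,\qquad
 \sum_{B\ {\rm inner}}W_B\,k^3\ge\frac{k^4}2 .
\end{equation}
Some inner cube with $W_B>0$ therefore satisfies
\begin{equation}\label{def}
 \int_Bg_s\le Ck^2,
\end{equation}
with $C$ independent of $A$. For this cube, (\ref{Har}) holds throughout $B^+$.

For $s=-1$, (\ref{QB}) and (\ref{def}) give $Q_B\ge-\nu_*k^3+(A-C)k^2$. If $A$ is large
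enough, refilling from $\mathcal R_{-1}$ lowers the charge by at least $k^2$. The
function $\phi_{\nu_s}$ is nonnegative and varies by at most $CkE=Ck^4$ on $B^+$.

For $s=+1$, the cube cannot lie in $0\le z\le\ell_s$. Otherwise (\ref{QB}) would give
$\int_Bg_s\ge(A-C)k^2$, contradicting (\ref{def}) for large $A$. Thus
$\phi_{\nu_s}=O(k^2)$ on $B^+$. Also $Q_B\le Ck^2$ by (\ref{def}), so refilling from
$\mathcal R_{+1}$ raises the charge by at least $k^2$.

In both cases the change of charge obeys $s\Delta Q\ge k^2$. By (\ref{Har}), there is
also a number $u\ge X_s+w(\mathbf r_B)$ such that $\Phi=-su+O(k^4)$ on $B^+$. From
(\ref{dU}), every refilling from $\mathcal R_s$ then has
\begin{equation}\label{gain}
 \Delta U=-u\,s\Delta Q+O(k^7)\le-k^2\left[X_s+w(\mathbf r_B)\right]+Ck^7 .
\end{equation}

(iv) \emph{Summing over the cubes.} If $X_s>x\ge0$, then (\ref{gain}) holds for some
inner cube of the grid. By (\ref{prob}),
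\begin{equation}
 {\rm Prob}(X_s>x)\le e^{Ck^7-\beta k^2x}\sum_B(1+|\mathbf r_B-\mathbf r_*|)^{-\beta k^2}.
\end{equation}
The sum is bounded once $\beta k^2\ge4$. For $\beta k^2\ge2t$ it follows that
$\langle e^{t\max(X_s,0)}\rangle\le e^{Ck^5}$. By the definition of $X_s$,
\begin{equation}
 \phi_{\nu_{+1}}(z_*)-X_{+1}-\ln2\le\Phi(\mathbf r_*)\le\phi_{\nu_{-1}}(z_*)+X_{-1}+\ln2 .
\end{equation}
Finally, $|\phi_{\nu_s}-\phi_{\nu_*}|\le CE^2/k=Ck^5$ everywhere. Since $k^5=E^{5/3}$,
this proves (\ref{main}).\\

By Jensen's inequality, (\ref{main}) gives
$\langle\Phi\rangle=\phi_{\nu_*}(z)+O(E^{5/3})$ uniformly in the slab. The potential
drop across the double layer is therefore $\psi_*+O(E^{5/3})$. This is the saturation
law of the lattice theories \cite{lattice}, with their adjustable maximal charge density
replaced by $\nu_*$.

The CVs follow from Widom's insertion formula \cite{Widom},
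\begin{equation}\label{Widom}
 \rho_\alpha(\mathbf r)=\lambda_\alpha
 \left\langle\chi_\alpha(\mathbf r)\,e^{-\beta e_\alpha\Phi(\mathbf r)+O(1)}\right\rangle .
\end{equation}
Here $\chi_\alpha$ is 1 if a sphere $\alpha$ fits at $\mathbf r$ and 0 otherwise. The
term $O(1)$ is the interaction of the inserted ion with its own copies and images. For
$0\le z\le2$ we have $\phi_{\nu_*}(z)=\psi_*+O(E)$, so (\ref{main}) gives
\begin{equation}\label{b1}
 \ln\rho_\alpha(z)\le-\beta e_\alpha\psi_*+O(E^{5/3})\qquad(d_\alpha/2\le z\le2).
\end{equation}

Next let $d_\alpha\ge d_\gamma$, and let two spheres centred at $\mathbf r_\alpha$ and
$\mathbf r_\gamma$ touch the wall at the same point. The first contains the second, so
$\chi_\alpha(\mathbf r_\alpha)\le\chi_\gamma(\mathbf r_\gamma)$. The spread charge of one
ion changes $\Phi$ near the ion by $O(1)$. Dividing the two insertion formulas thus gives
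\begin{equation}
 \frac{\rho_\alpha^{ct}}{\rho_\gamma^{ct}}\le C\left\langle
 e^{-\beta e_\alpha\Phi(\mathbf r_\alpha)+\beta e_\gamma\Phi(\mathbf r_\gamma)}
 \right\rangle_\gamma .
\end{equation}
By the Cauchy-Schwarz inequality and (\ref{main}),
\begin{equation}\label{b2}
 \ln\frac{\rho_\alpha^{ct}}{\rho_\gamma^{ct}}\le-\beta(e_\alpha-e_\gamma)\psi_*+O(E^{5/3})
 \qquad(d_\alpha\ge d_\gamma).
\end{equation}
For $d_\alpha=d_\gamma$ the two species can be exchanged, and (\ref{b2}) is an equality.
Relations (\ref{b1}) and (\ref{b2}) hold for every mixture. In particular, the CV of
every coion tends to zero at least as fast as a Gaussian of $E$.

Suppose now that there is a counterion species, labelled 1, such that every other species
has $e_\alpha>e_1$ and is either a coion or has $d_\alpha\ge d_1$. This covers all binary
electrolytes, all salts with one type of counterion and any number of coions, and all
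mixtures of equal diameters (identical species being merged). Replacing each counterion
of a packing by an ion 1 does not reduce its negative charge. The largest packing
fraction of equal spheres is $\pi/\sqrt{18}$ \cite{Hales}, and so
\begin{equation}
 \nu_*=\frac{\sqrt2\,|e_1|}{d_1^3},\qquad
 \psi_*=\frac{\varepsilon E^2d_1^3}{8\sqrt2\,\pi|e_1|}.
\end{equation}
By (\ref{HBL}), $\rho_1^{ct}=O(E^2)$. Combining (\ref{HBL}), (\ref{b1}) and (\ref{b2}),
we obtain the local CT for the charge,
\begin{equation}\label{local}
 q^{ct}=e_1\left(\beta P+\beta\frac{\varepsilon E^2}{8\pi}\right)
 +\sum_{\alpha\ne1}(e_\alpha-e_1)\rho_\alpha^{ct},
\end{equation}
in which each term of the remainder obeys
\begin{equation}\label{rate}
 \ln\rho_\alpha^{ct}\le-\mu_\alpha\frac{\beta\varepsilon E^2d_1^3}{8\sqrt2\,\pi}+O(E^{5/3}),
 \qquad
 \mu_\alpha=\begin{cases}1+e_\alpha/|e_1|,&d_\alpha\ge d_1,\\[2pt]
 e_\alpha/|e_1|,&d_\alpha<d_1.\end{cases}
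\end{equation}
All the $\mu_\alpha$ are positive. Hence species 1 carries the whole contact density, up
to a Gaussian remainder.

Neither value of $\mu_\alpha$ can be improved in general. For $d_\alpha=d_1$,
(\ref{b2}) is an equality and $\ln\rho_1^{ct}=O(\ln E)$, so (\ref{rate}) is an equality.
For the symmetrical electrolyte, for instance,
\begin{equation}
 \rho_+^{ct}=\exp\left[-\frac{\beta\varepsilon E^2d^3}{4\sqrt2\,\pi}+O(E^{5/3})\right].
\end{equation}
The product $\rho_+^{ct}\rho_-^{ct}$ has the same decay, in line with the trend seen in
simulations \cite{BOH}.

Relation (\ref{rate}) is also an equality for a binary electrolyte with
$d_+<(\sqrt5-2)\,d_-$. To see this, note that a counterion excludes coion centres from a
disc of squared radius at most $d_+d_-$ in the plane $z=d_+/2$. It does so only if its
own centre lies between the heights $d_-/2$ and $d_-/2+d_+$. Two such centres are
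laterally at least $(d_-^2-d_+^2)^{1/2}$ apart. The excluded fraction of the plane is
therefore at most $4d_+d_-/(d_-^2-d_+^2)<1$. By (\ref{b1}), the probability of exclusion
by another coion tends to zero. Translation invariance along the wall then gives
$\langle\chi_+\rangle\ge c$ at contact. By (\ref{main}) and Markov's inequality,
$\Phi\le\psi_*+CE^{5/3}$ at this point with probability at least $1-c/2$. Inserting both
facts in (\ref{Widom}) yields $\ln\rho_+^{ct}\ge-\beta e_+\psi_*-CE^{5/3}$, as claimed.

The two exponents have a simple meaning. Every coion at contact pays the electrostatic
energy $e_+\psi_*$. A coion as large as a counterion must also displace one, at the
further cost $|e_-|\psi_*$, whereas a small coion fits between the counterions.

Returning to (\ref{species}), we see that the combination which vanishes as
$E\to\infty$ is $P_++e_+\mathcal J_+-F_{+-}$. The cancellation of $P_+$ by
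$e_+\mathcal J_+$ alone, asserted in \cite{HC}, would require $F_{+-}\to0$. A neutral
species with $d_\alpha\ge d_1$ shows, at any coupling, that the interspecies forces need
not die out. For such a species, (\ref{species}) and (\ref{rate}) give
$\sum_\gamma F_{\alpha\gamma}\to P_\alpha>0$.\\

In this paper we have derived the CV of each species, eq.~(\ref{species}), and the
corrected CT for the charge, eq.~(\ref{charge}), for arbitrary mixtures. We have proved
that the coion CVs vanish at a strongly charged wall. In that regime the CT for the
charge takes the local form (\ref{local}), with the remainder (\ref{rate}).

Finally, we recall the status and the limits of these results. Equations
(\ref{species}) and (\ref{charge}) rest on the same convergence assumptions as the
earlier CTs. Equation (\ref{MF}) uses the standard weak-coupling limit and plays no part
in the proofs. The bounds (\ref{main}), (\ref{b1}) and (\ref{b2}) are proved in finite
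volume without any assumption on screening or on the phase of the system. Equations
(\ref{local}) and (\ref{rate}) use in addition only (\ref{HBL}) and the value of the
close-packing density. These results are asymptotic, and describe a counterion layer
many diameters thick. We have not found the exact decay constant for the other size
ratios, and we do not settle the conjecture of \cite{HC} that $\mathcal J_+$ is
monotonic in $E$.

\begin{thebibliography}{99}
\bibitem{HBL} D. Henderson and L. Blum, J. Chem. Phys. \textbf{69}, 5441 (1978);
D. Henderson, L. Blum and J. L. Lebowitz, J. Electroanal. Chem. \textbf{102}, 315 (1979).
\bibitem{HBC} M. Holovko, J. P. Badiali and D. di Caprio, J. Chem. Phys. \textbf{123},
234705 (2005); \textbf{127}, 014106 (2007).
\bibitem{HC} M. Holovko and D. di Caprio, J. Chem. Phys. \textbf{128}, 174702 (2008);
arXiv:0802.1648.
\bibitem{BHS} L. B. Bhuiyan, D. Henderson and S. Soko{\l}owski, arXiv:1207.3274.
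\bibitem{CH} D. di Caprio and M. Holovko, arXiv:0809.5214.
\bibitem{HB} D. Henderson and D. Boda, J. Electroanal. Chem. \textbf{582}, 16 (2005).
\bibitem{BOH} L. B. Bhuiyan, C. W. Outhwaite and D. Henderson, J. Electroanal. Chem.
\textbf{607}, 54 (2007).
\bibitem{lattice} J. J. Bikerman, Philos. Mag. \textbf{33}, 384 (1942);
I. Borukhov, D. Andelman and H. Orland, Phys. Rev. Lett. \textbf{79}, 435 (1997);
A. A. Kornyshev, J. Phys. Chem. B \textbf{111}, 5545 (2007);
M. S. Kilic, M. Z. Bazant and A. Ajdari, Phys. Rev. E \textbf{75}, 021502 (2007).
\bibitem{Onsager} L. Onsager, J. Phys. Chem. \textbf{43}, 189 (1939).
\bibitem{Lewin} M. Lewin, J. Math. Phys. \textbf{63}, 061101 (2022).
\bibitem{Thoma} E. Thoma, arXiv:2210.05902; arXiv:2501.02733.
\bibitem{Widom} B. Widom, J. Chem. Phys. \textbf{39}, 2808 (1963).
\bibitem{Hales} T. C. Hales, Ann. Math. \textbf{162}, 1065 (2005).
\end{thebibliography}

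\end{document}
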